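\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}

\title{The P\'olya--Szeg\H{o} principle in Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Triebel--Lizorkin spaces of smoothness $0<s<1$, integrability $1\le q<\infty$ and fine index $1\le p\le\infty$ on which Schwarz and Steiner symmetrization are bounded. Schwarz symmetrization is always bounded, and it even improves the fine index from $\infty$ to $1$. Steiner symmetrization is bounded if and only if $p\le q$ or $sq>1$. The case $p=2$ settles both questions for Bessel potential spaces. For difference seminorms with $p>q$ we also prove a sharp isoperimetric inequality, although the P\'olya--Szeg\H{o} inequality with constant one fails.
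\end{abstract}

\maketitle

\section{Introduction}

Symmetrization is one of the main sources of sharp functional inequalities. Let $u^*$ be the \emph{Schwarz symmetrization} of a function $u$ on $\R^d$, that is, the radial nonincreasing function equimeasurable with $|u|$. The P\'olya--Szeg\H{o} principle says that $\|\nabla u^*\|_q\le\|\nabla u\|_q$. The same holds for the Gagliardo seminorm of $W^{s,q}(\R^d)$, see \cite{AL,GR}. Frank and Seiringer \cite{FS} combined this fact with their sharp fractional Hardy inequality. They obtained the sharp embedding into a Lorentz space and the fractional isoperimetric inequality.

Kijaczko \cite{K} recently extended the Hardy half of this scheme to the \emph{Triebel--Lizorkin seminorms}
$$
[u]_{p,q}=\|D_pu\|_{L^q(\R^d)},\qquad D_pu(x)=\left(\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\right)^{\frac1p},
$$
where
\begin{equation}\label{range}
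1\le p,q<\infty,\qquad \max\left\{0,\tfrac dq-\tfrac dp\right\}<s<1.
\end{equation}
He found the best constant in $[u]_{p,q}^q\ge \mathcal C\int|u|^q|x|^{-sq}\,dx$, and in its weighted versions, for $p\ge q$. The case $p<q$ was then studied by Cao, Jin, Tang and Zhu \cite{CJTZ}. The present article is about the other half of the scheme: the behaviour of these seminorms under symmetrization when $p\ne q$.

To cover all $0<s<1$, $1\le p\le\infty$ and $1\le q<\infty$, we use the seminorms
\begin{equation}\label{means}
|u|_{p,q}=\|G_pu\|_{L^q(\R^d)},\qquad G_pu(x)=\left\|\left(2^{js}\fint_{B(x,2^{-j})}|u(x)-u(y)|\,dy\right)_{j\in\Z}\right\|_{\ell^p}.
\end{equation}
The space $F^s_{p,q}(\R^d)=\{u\in L^q\colon|u|_{p,q}<\infty\}$ is the classical Triebel--Lizorkin space with integrability $q$ and fine index $p$ \cite[Theorem 1.116]{T06}. As in \cite{K}, we write the fine index first. The seminorm $|u|_{p,q}$ decreases with $p$. We always have $G_pu\lesssim D_pu$, and $|u|_{p,q}\approx[u]_{p,q}$ under \eqref{range}, see Lemma \ref{known}. By a theorem of Strichartz \cite{S},
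\begin{equation}\label{strichartz}
|u|_{2,q}\approx\|(-\Delta)^{s/2}u\|_q,\qquad 1<q<\infty,
\end{equation}
so the scale contains the Bessel potential spaces $H^{s,q}(\R^d)$.

\subsection{Schwarz symmetrization}
We first show that Schwarz symmetrization maps the largest space of the scale into the smallest one.

\begin{thm}\label{thm1}
Let $d\ge1$, $0<s<1$ and $1\le q<\infty$. There is $C=C(d,s,q)$ such that
$$
[u^*]_{1,q}\le C\,|u|_{\infty,q},\qquad u\in L^q(\R^d).
$$
Consequently, $|u^*|_{r,q}\lesssim|u|_{p,q}$ for all $1\le p,r\le\infty$, and $[u^*]_{p,q}\lesssim[u]_{p,q}$ whenever \eqref{range} holds.
\end{thm}

For $p=q$, the last inequality holds with constant one. This is due to Garsia and Rodemich \cite{GR} in one dimension and to Almgren and Lieb \cite{AL} in general. Boundedness on Besov spaces follows by nonlinear real interpolation between $L^q$ and $W^{1,q}$; see Cianchi \cite{C} for further results on that scale. Neither method applies when $p\neq q$. The seminorm is then no longer a sum over pairs of points, and the real method does not produce these spaces. We know of no earlier result in this case, even for $H^{s,q}$ with $q\ne2$.

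The proof combines a H\"older truncation, of the kind used by Haj{\l}asz \cite{H}, with the Brunn--Minkowski inequality. The gain in the fine index comes from the mechanism behind the inequalities of Muckenhoupt--Wheeden \cite{MW} and Wolff \cite{HW} for positive measures.

\subsection{Steiner symmetrization}
Let $1\le k<d$, and write points of $\R^d$ as $(x,y)\in\R^k\times\R^{d-k}$. The \emph{Steiner symmetrization} of $u$ is defined by $u^\#(\cdot,y)=u(\cdot,y)^*$. In Sobolev and Besov spaces of order at most one it obeys the same bounds as $u^*$. Our main result shows that this is no longer so in Triebel--Lizorkin spaces.

\begin{thm}\label{thm2}
Let $1\le k<d$, $0<s<1$, $1\le p\le\infty$ and $1\le q<\infty$. The inequality
\begin{equation}\label{steiner}
|u^\#|_{p,q}\le C\,|u|_{p,q},\qquad u\in F^s_{p,q}(\R^d),
\end{equation}
holds with some constant $C$ if and only if
$$
p\le q\qquad\text{or}\qquad sq>1.
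$$
If $p>q$ and $sq\le1$, then even $|u^\#|_{\infty,q}/(\|u\|_q+|u|_{p,q})$ is unbounded on nonnegative Lipschitz functions with compact support.
\end{thm}

By \eqref{strichartz}, Theorems \ref{thm1} and \ref{thm2} contain the following statement.

\begin{cor}
Let $0<s<1$ and $1<q<\infty$. Then
$$
\|(-\Delta)^{s/2}u^*\|_q\le C\,\|(-\Delta)^{s/2}u\|_q,\qquad u\in H^{s,q}(\R^d).
$$
The same inequality with $u^\#$ in place of $u^*$ holds if and only if $q\ge2$ or $s>1/q$.
\end{cor}

To see where the conditions come from, regard each $x$ as a particle whose position at time $y$ is $u(x,y)$. Steiner symmetrization relabels the particles by their rank. A particle that oscillates at many scales among motionless ones can pass each scale to a different rank. This turns an $\ell^p$ sum into an $\ell^q$ sum, which is larger if $p>q$. For this to happen the particle has to move almost by jumps, and jumps are too costly if $sq>1$.

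\subsection{Inequalities with constant one}
For $p>q$, the exact P\'olya--Szeg\H{o} inequality holds for sets but fails for functions.

\begin{thm}\label{thm3}
Assume \eqref{range} and let $p>q$.

\noindent(1) If $sq<1$, then every measurable $E\subset\R^d$ with $0<|E|<\infty$ satisfies
$$
[\ind_E]_{p,q}^q\ge[\ind_{B_1}]_{p,q}^q\left(\frac{|E|}{|B_1|}\right)^{1-\frac{sq}{d}},
$$
with equality if and only if $E$ is a ball up to a null set.

\noindent(2) There is a nonnegative $u\in C_c^1(\R^d)$ with $[u^*]_{p,q}>[u]_{p,q}$.
\end{thm}

For $p=q$, the inequality in (1) is the fractional isoperimetric inequality of \cite{AL,FS}. Part (2) shows that the constant in $[u^*]_{p,q}\lesssim[u]_{p,q}$ cannot be dropped. We do not find its best value for $p\ne q$, and we do not know whether it equals one for some $p<q$.

\medskip
\noindent\textbf{Notation}. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the dimensions and the exponents, and $a\approx b$ if $a\lesssim b\lesssim a$. We put $B_r=B(0,r)$, and $E^*$ is the centred ball of measure $|E|$. The letter $M$ denotes the uncentred Hardy--Littlewood maximal operator, and a subscript indicates the variable in which it acts. For an interval $R$, $cR$ is the concentric interval of length $c|R|$.

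\section{Proofs}

We begin by recording two known properties of the seminorms \eqref{means}.

\begin{lem}\label{known}
Let $0<s<1$, $1\le p\le\infty$, $1\le q<\infty$ and $u\in F^s_{p,q}(\R^d)$.

\noindent(1) If $1\le r\le\infty$ and $s>\frac{d}{\min\{p,q\}}-\frac dr$, then replacing the $L^1$ means in \eqref{means} by $L^r$ means gives an equivalent seminorm. In particular, taking $r=p$, we have $|u|_{p,q}\approx[u]_{p,q}$ under \eqref{range}.

\noindent(2) (Fubini property) Let $u_{i,x'}$ be the function of the $i$-th variable obtained by freezing the other variables at $x'\in\R^{d-1}$. Then
$$
|u|_{p,q}^q\approx\sum_{i=1}^d\int_{\R^{d-1}}|u_{i,x'}|_{p,q}^q\,dx'.
$$
\end{lem}

\begin{proof}
For the inhomogeneous norms these are \cite[Theorem 1.116]{T06} and \cite[Theorem 4.4]{T01}. Apply them to $u(2^n\,\cdot)$, divide the norms by $2^{n(s-d/q)}$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
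Passing to $|u|$, we may assume that $u\ge0$ and $|u|_{\infty,q}<\infty$. Averaging the triangle inequality over $B(x,|x-y|)$ gives
\begin{equation}\label{hajlasz}
|u(x)-u(y)|\le|x-y|^s\big(g(x)+g(y)\big),
\end{equation}
where $g$ is a constant multiple of $G_\infty u$. Write $u^*(x)=U(|x|)$ with $U$ nonincreasing and right-continuous.

Let $\mathcal D$ be the family of intervals $(n2^{-j},(n+1)2^{-j}]$ with $j\in\Z$ and $n\ge1$. Each of them is contained in only finitely many others. For $I=(a,b]\in\mathcal D$ we have $b\le2a$, and we put
$$
A_I=\{x\colon|x|\in I\},\qquad\ga_I=\frac{U(a)-U(b)}{|I|^s},\qquad\Gamma=\sup_{I\in\mathcal D}\ga_I\ind_{A_I}.
$$

\emph{Step 1. We show that $\|\Gamma\|_q\lesssim\|g\|_q$.} Fix $\tau>0$ and let $Z=\{g>\tau\}$. By \eqref{hajlasz}, the function
$$
v(x)=\sup_{y\notin Z}\big(u(y)-2\tau|x-y|^s\big)
$$
equals $u$ outside $Z$ and satisfies $|v(x)-v(y)|\le2\tau|x-y|^s$ on $\R^d$. The set $\{\Gamma>2^{d+2}\tau\}$ is the disjoint union of the annuli $A_I$ over the maximal intervals $I=(a,b]$ with $\ga_I>2^{d+2}\tau$. Those with $|B_a|<2|Z|$ have total measure at most $2^{d+1}|Z|$.

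Let $I$ be one of the remaining intervals, and put
$$
F=\{v\ge U(a)\},\qquad S_I=\{U(b)<v<U(a)\},\qquad\rho=2^{d+1}|I|.
$$
The set $F$ is closed, and $\frac12|B_a|\le|B_a|-|Z|\le|F|<\infty$. Since $2\tau\rho^s<U(a)-U(b)$, we have $(F+B_\rho)\setminus F\subset S_I$. The Brunn--Minkowski inequality gives
$$
|S_I|\ge d\,|F|^{1-\frac1d}|B_\rho|^{\frac1d}\ge\tfrac d2|B_1|a^{d-1}\rho\ge2|A_I|.
$$
On the other hand, $|S_I\setminus Z|\le|\{U(b)<u<U(a)\}|\le|A_I|$. Hence $|A_I|\le|S_I\cap Z|$. The sets $S_I$ are disjoint, so
$$
|\{\Gamma>2^{d+2}\tau\}|\le(2^{d+1}+1)\,|\{g>\tau\}|,
$$
and the claim follows.

\emph{Step 2. We show that $\|D_1u^*\|_q\lesssim\|\Gamma\|_q$.} Let $\nu$ be the measure on $(0,\infty)$ with $\nu((a,b])=U(a)-U(b)$. Then $u^*=\int\ind_{B_\rho}\,d\nu(\rho)$, so $D_1u^*\le\int D_1\ind_{B_\rho}\,d\nu(\rho)$. For a radial function $w\ge0$ put $w_I=\inf_{A_I}Mw$. We claim that
\begin{equation}\label{oneball}
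\int w\,D_1\ind_{B_\rho}\,dx\lesssim\sum_{I\in\mathcal D,\ I\ni\rho}|I|^{-s}|A_I|\,w_I.
\end{equation}
Indeed, let $I\ni\rho$, $h=|I|$ and $z\in A_I$. On the set $\{h/2<||x|-\rho|\le h\}$ we have $D_1\ind_{B_\rho}\lesssim h^{-s}$. This set is covered by $\lesssim(\rho/h)^{d-1}$ rotated copies of $B(z,3h)$, so the integral of $w$ over it is $\lesssim|A_I|Mw(z)$. The largest interval $I_0\ni\rho$ has length at least $\rho/2$. On the remaining set $\{||x|-\rho|>|I_0|\}$ we therefore have $D_1\ind_{B_\rho}(x)\lesssim\rho^{-s}(1+|x|/\rho)^{-d-s}$, and this set contributes $\lesssim\rho^{d-s}w_{I_0}$. This proves \eqref{oneball}. Integrating it against $\nu$, we get
\begin{equation}\label{layer}
\int w\,D_1u^*\,dx\lesssim\sum_{I\in\mathcal D}\ga_I|A_I|w_I=\int_0^\infty\sum_{I\colon w_I>t}\ga_I|A_I|\,dt.
\end{equation}
Since $U$ is monotone, its decrements over the dyadic subintervals of $I$ of a given length add up to its decrement over $I$. Therefore
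$$
\sum_{J\in\mathcal D,\ J\subset I}\ga_J|A_J|\lesssim\sum_{n\ge0}2^{-n(1-s)}\ga_I|A_I|\lesssim\int_{A_I}\Gamma\,dx.
$$
Applying this to the maximal intervals with $w_I>t$, we bound \eqref{layer} by a constant times
$$
\int_0^\infty\int_{\{Mw>t\}}\Gamma\,dx\,dt=\int\Gamma\,Mw\,dx\lesssim\|\Gamma\|_q\|w\|_{q'}.
$$
Here we used that $1<q'\le\infty$. As $D_1u^*$ is radial, duality completes the proof.
\end{proof}

The sufficiency part of Theorem \ref{thm2} rests on two lemmas. In both, $u\ge0$ is a Lipschitz function with compact support on $\R^k\times\R$. For $\la\ge0$ and $t>0$ let
$$
\mu_y(\la)=|\{x\colon u(x,y)>\la\}|,\qquad U(t,y)=\inf\{\la\ge0\colon\mu_y(\la)\le t\}.
$$
Thus $U(t,y)>\la$ if and only if $t<\mu_y(\la)$. Rearrangement is a contraction \cite[Theorem 3.5]{LL}:
\begin{equation}\label{contraction}
\|U(\cdot,y)-U(\cdot,z)\|_r\le\|u(\cdot,y)-u(\cdot,z)\|_r,\qquad1\le r\le\infty.
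\end{equation}
In particular, $U$ is Lipschitz in $y$. It is also bounded and has bounded support. Following Ryff \cite{R}, define the \emph{rank} of $x$ at time $y$ by
$$
\al_y(x)=\mu_y(u(x,y))+|\{x'\colon u(x',y)=u(x,y),\ |x'|<|x|\}|.
$$
This is the measure of the set of predecessors of $x$ in an ordering whose ties are null sets. Hence $\al_y\colon\R^k\to[0,\infty)$ is measure preserving. Directly from the definition,
\begin{equation}\label{rank}
\begin{aligned}
u(x,y)>\la&\ \Rightarrow\ \al_y(x)\le\mu_y(\la),&\qquad t<\al_y(x)&\ \Rightarrow\ u(x,y)\le U(t,y),\\
u(x,y)\le\la&\ \Rightarrow\ \al_y(x)\ge\mu_y(\la),&\qquad t\ge\al_y(x)&\ \Rightarrow\ u(x,y)\ge U(t,y).
\end{aligned}
\end{equation}
Our aim is the following inequality between one-dimensional seminorms:
\begin{equation}\label{sorting}
\int_0^\infty|U(t,\cdot)|_{p,q}^q\,dt\lesssim\cN^q,\qquad\text{where}\quad\cN^q=\int_{\R^k}|u(x,\cdot)|_{p,q}^q\,dx.
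\end{equation}

\begin{lem}\label{small}
If $1\le p\le q<\infty$ and $0<s<1$, then \eqref{sorting} holds.
\end{lem}

The proof splits the left-hand side into a part controlled by a maximal function and a part controlled by an $\ell^q$ sum. This splitting was suggested by the Burkholder--Rosenthal inequality \cite{B}.

\begin{proof}
By Lemma \ref{known}(1) we may use $[\,\cdot\,]_{p,q}$ in place of $|\cdot|_{p,q}$. The case $p=q$ then follows from \eqref{contraction}, so let $p<q$ and $r=q/(q-p)$. Put
$$
\Theta(y)=\int_\R\frac{\|u(\cdot,y)-u(\cdot,z)\|_q^q}{|y-z|^{1+sq}}\,dz.
$$
Since $[\,\cdot\,]_{q,q}\approx|\cdot|_{q,q}\le|\cdot|_{p,q}$, we have $\int\Theta\,dy\lesssim\cN^q$.

\emph{Step 1. Duality.} For a continuous function $v$ on $\R$, let $o_j(\xi)^p$ be the mean of $|v(y)-v(z)|^p$ over $y,z\in B(\xi,2^{-j})$. By telescoping, the $L^p$ mean of $|v(\xi)-v|$ over $B(\xi,2^{-j})$ is $\lesssim\sum_{i\ge j}o_i(\xi)$. Young's inequality on $\Z$ then gives $(D_pv)^p\lesssim\sum_j2^{jsp}o_j^p$. By Fubini's theorem, for $w_0\ge0$,
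$$
\int w_0\,(D_pv)^p\,d\xi\lesssim\iint\min\{Mw_0(y),Mw_0(z)\}\frac{|v(y)-v(z)|^p}{|y-z|^{1+sp}}\,dy\,dz.
$$
We apply this to $v=U(t,\cdot)$, and use the duality of $L^{q/p}$ and $L^r$ together with the maximal theorem. It thus suffices to prove that
\begin{equation}\label{dual}
\iint\int_0^\infty\min\{w_y(t),w_z(t)\}\,|U(t,y)-U(t,z)|^p\,dt\,\frac{dy\,dz}{|y-z|^{1+sp}}\lesssim\cN^p
\end{equation}
whenever $w_y(t)=w(t,y)\ge0$ and $\|w\|_{L^r(\R^2)}\le1$.

For $\ka\in\Z$ let $O_\ka(y)=\{t\in\R\colon Mw_y(t)>2^\ka\}$. For almost every $y$, these open sets have finite measure. Each component $R$ of $O_\ka(y)$ satisfies
\begin{equation}\label{components}
2^{\ka-1}\le\fint_Rw_y\le2^\ka,\qquad|R\setminus O_{\ka+2}(y)|\ge\tfrac12|R|.
\end{equation}
For the first bound, cover a compact subinterval of $R$, with overlap at most two, by intervals on which the mean of $w_y$ exceeds $2^\ka$. The second holds because the endpoints of $R$ are not in $O_\ka(y)$. The third follows from the second and the weak type inequality, with constant $2$, for $w_y\ind_R$.

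\emph{Step 2. Windows.} Fix $y,z$ and abbreviate
$$
A=U(\cdot,y),\quad B=U(\cdot,z),\quad f=|u(\cdot,y)-u(\cdot,z)|,\quad\bar w=\min\{w_y,w_z\}.
$$
A \emph{window} is an interval $\Lambda=[\la,\la']$ with $0\le\la\le\la'$. For $p>1$ we equip the windows with the measure $d\pi=p(p-1)(\la'-\la)^{p-2}\,d\la\,d\la'$. For $p=1$ we take the measure $d\la$ on the windows with $\la=\la'$. In both cases, the windows contained in an interval $[\xi,\eta)\subset[0,\infty)$ have total measure $(\eta-\xi)^p$.

Let $T_\Lambda$ be the set of $t>0$ for which $\Lambda\subset[A(t),B(t))$ or $\Lambda\subset[B(t),A(t))$. Then
\begin{equation}\label{windows}
\int_0^\infty\bar w\,|A-B|^p\,dt=\int\left(\int_{T_\Lambda}\bar w\,dt\right)d\pi(\Lambda).
\end{equation}
We discard the windows for which the inner integral vanishes. For each remaining window, $T_\Lambda$ is an interval of exactly one of the following two types, up to an endpoint, and we define a set $X_\Lambda\subset\R^k$ accordingly:
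\begin{align*}
\text{(up)}\qquad&T_\Lambda=(\mu_y(\la),\mu_z(\la')),&&X_\Lambda=\{x\colon u(x,y)\le\la,\ u(x,z)>\la'\},\\
\text{(down)}\qquad&T_\Lambda=(\mu_z(\la),\mu_y(\la')),&&X_\Lambda=\{x\colon u(x,z)\le\la,\ u(x,y)>\la'\}.
\end{align*}
Clearly
\begin{equation}\label{cross}
|X_\Lambda|\ge|T_\Lambda|,\qquad\pi(\{\Lambda\colon x\in X_\Lambda\})\le f(x)^p.
\end{equation}

Define $\ka$ by $2^\ka<\fint_{T_\Lambda}\bar w\le2^{\ka+1}$. Then $T_\Lambda$ lies in a component $R$ of $O_\ka(y)$ and in a component $R'$ of $O_\ka(z)$. The left-hand side of \eqref{dual} is symmetric in $y$ and $z$. At the cost of a factor $2$, we may therefore keep only the windows with $|R|\le|R'|$. We say that such a window is \emph{attached} to $(\ka,R)$. Since $5R\subset7R'$, \eqref{components} gives $Mw_y\gtrsim2^\ka$ and $Mw_z\gtrsim2^\ka$ on $5R$.

Call $\Lambda$ \emph{good} if the points $x\in X_\Lambda$ with $\al_y(x)\in5R$ or $\al_z(x)\in5R$ form a set of measure at least $|T_\Lambda|/2$. Otherwise call it \emph{bad}. For a good window,
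$$
\int_{T_\Lambda}\bar w\,dt\le2^{\ka+1}|T_\Lambda|\lesssim\int_{X_\Lambda}\big(Mw_y(\al_y(x))+Mw_z(\al_z(x))\big)\,dx.
$$
By \eqref{cross}, symmetry and H\"older's inequality, the good windows contribute to \eqref{dual} at most a constant times
$$
\int_\R\int_{\R^k}Mw_y(\al_y(x))\,D_p(u(x,\cdot))(y)^p\,dx\,dy\lesssim\|M_tw\|_r\,\cN^p\lesssim\cN^p.
$$

\emph{Step 3. Bad windows for fixed $y$ and $z$.} Let $\Lambda$ be a bad window attached to $(\ka,R)$. Write $5R=(t_0,t_5)$ and $t_i=t_0+i|R|$, so that $R=(t_2,t_3)$. The set $X'_\Lambda$ of $x\in X_\Lambda$ with $\al_y(x),\al_z(x)\notin5R$ has measure at least $|T_\Lambda|/2$. By \eqref{rank}, for $x\in X'_\Lambda$ we have $\al_z(x)\le t_0$ and $\al_y(x)\ge t_5$ in the case (up), and the same with $y,z$ exchanged in the case (down). In particular, $t_0\ge0$. Put
$$
\de=A(t_1)-A(t_4),\qquad h=\frac1{|R|}\int_{5R}|A-B|\,dt.
$$
We claim that
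\begin{equation}\label{pinned}
\Lambda\text{ has an endpoint in }[A(t_4),A(t_1)],\qquad\la'-\la\le\de+h,\qquad f\ge\de-h\ \text{ on }X'_\Lambda.
\end{equation}
In the case (up), $t_1<\mu_y(\la)<t_4$, so $A(t_4)\le\la<A(t_1)$. For $t\in(t_1,t_2)$,
$$
\la'-\la\le B(t)-A(t_4)\le\de+|A-B|(t).
$$
For $t\in(t_0,t_1)$ and $x\in X'_\Lambda$, \eqref{rank} gives
$$
f(x)\ge B(t)-A(t_4)\ge\de-|A-B|(t).
$$
Averaging in $t$ yields \eqref{pinned}. In the case (down), $A(t_4)\le\la'<A(t_1)$. We argue in the same way, using $\la'-\la\le A(t_1)-B(t)$ for $t\in(t_3,t_4)$, and $f(x)\ge A(t_1)-B(t)$ for $t\in(t_4,t_5)$.

From now on, sums over $(\ka,R)$ run over the components $R$ of $O_\ka(y)$ with $5R\subset(0,\infty)$. Let $m=m_{\ka,R}$ be the integral of $|T_\Lambda|\,d\pi$ over the bad windows attached to $(\ka,R)$. The bad windows contribute at most $\sum2^{\ka+1}m$ to \eqref{windows}. The first two assertions in \eqref{pinned} give
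\begin{equation}\label{m1}
m\lesssim|R|\,\de\,(\de+h)^{p-1}.
\end{equation}
We also claim that
\begin{equation}\label{m2}
\sum_{(\ka,R)}(\de+h)^{q-p}m\lesssim\|f\|_q^q.
\end{equation}
If $\de>2h$, then $f\ge(\de+h)/3$ on $X'_\Lambda$, so $(\de+h)^{q-p}|T_\Lambda|\lesssim\int_{X_\Lambda}f^{q-p}\,dx$. Each window is attached to only one pair, so by \eqref{cross} these terms add up to $\lesssim\|f\|_q^q$.

If $\de\le2h$, the term is $\lesssim|R|h^q$ by \eqref{m1}. Extending $A-B$ by zero, we have $h\le5M(A-B)$ on $R$. The sets $R\setminus O_{\ka+2}(y)$ have overlap at most two. By \eqref{components} and \eqref{contraction}, and since $q>1$,
$$
\sum_{(\ka,R)}|R|h^q\lesssim\|M(A-B)\|_q^q\lesssim\|f\|_q^q.
$$
This proves \eqref{m2}.

\emph{Step 4. Integration in $z$.} Fix $y$ and $(\ka,R)$. The quantities $m$ and $h$ depend on $z$, but $\de$ does not. Write $\rho=|y-z|$, and define $e=e_{\ka,R}$ by
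$$
|R|e^q=\int(\de+h)^{q-p}\,m\,\rho^{-1-sq}\,dz.
$$
Then
\begin{equation}\label{scales}
\int m\,\rho^{-1-sp}\,dz\lesssim|R|e^p.
\end{equation}
If $e=0$, then $m=0$ almost everywhere by \eqref{m1}, so we may assume that $0<e<\infty$. Where $\de+h\ge e\rho^s$, we have $\rho^{-sp}\le e^{p-q}(\de+h)^{q-p}\rho^{-sq}$, and this part of the integral is at most $|R|e^p$. Elsewhere $\rho^s>\de/e$, and by \eqref{m1} that part is
$$
\lesssim|R|\,\de\,e^{p-1}\int_{\{\rho^s>\de/e\}}\rho^{-1-s}\,dz\lesssim|R|e^p.
$$

By \eqref{scales}, H\"older's inequality and \eqref{m2},
$$
\int\sum_{(\ka,R)}2^{\ka}m\,\rho^{-1-sp}\,dz\lesssim\Big(\sum_{(\ka,R)}2^{\ka r}|R|\Big)^{\frac1r}\Big(\sum_{(\ka,R)}|R|e^q\Big)^{\frac pq}\lesssim\|w_y\|_r\,\Theta(y)^{\frac pq}.
$$
One more application of H\"older's inequality, in $y$, shows that the bad windows contribute $\lesssim\cN^p$ to \eqref{dual}.
\end{proof}

\begin{lem}\label{large}
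If $1\le q<p\le\infty$ and $1/q<s<1$, then \eqref{sorting} holds.
\end{lem}

\begin{proof}
Fix $r$ with $1/s<r<q$, and let $\eps=s-1/r>0$. For a continuous function $v$ on $\R$ put
$$
\Omega_jv(y)=2^{js}\osc\big(v,[y-2^{-j},y+2^{-j}]\big).
$$
By Lemma \ref{known}(1) with $L^\infty$ means, $\|(\Omega_jv)\|_{L^q(\ell^p)}\approx|v|_{p,q}$. Define
$$
H_j(t,y)=\Omega_j(U(t,\cdot))(y),\qquad g_j(x,y)=\sum_{i\ge j-1}2^{-\eps(i-j)}\,\Omega_i(u(x,\cdot))(y).
$$
Let $\tilde g_j^{\,r}$ be the density of the image of $g_j^r\,dx\,dy$ under the measure preserving map $(x,y)\mapsto(\al_y(x),y)$. It is a conditional expectation of $g_j^r$. Since $p,q>r$, the inequalities of Jensen and Young give
$$
\|(\tilde g_j)\|_{L^q(\ell^p)}\le\|(g_j)\|_{L^q(\ell^p)}\lesssim\cN.
$$
Extend $H_j$ and $\tilde g_j$ by zero to $t\le0$, and put $\mathcal MF=(M_tM_y|F|^r)^{1/r}$. We will prove that, for every integer $K\ge1$,
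\begin{equation}\label{pointwise}
H_j\lesssim2^{K/r}\mathcal M\tilde g_j+2^{-\eps K}\mathcal MH_{j+K},
\end{equation}
with a constant independent of $K$.

This implies the lemma. Indeed, $\mathcal M$ is bounded on $L^q(\ell^p)$ by the Fefferman--Stein inequality \cite{FeS}, applied in each variable. Moreover, $\|(H_j)\|_{L^q(\ell^p)}$ is finite, because $\|H_j\|_q\le C(u)\min\{2^{-j(1-s)},2^{j(s-1/q)}\}$. For large $K$ the last term in \eqref{pointwise} can therefore be absorbed, which gives $\|(H_j)\|_{L^q(\ell^p)}\lesssim\cN$.

To prove \eqref{pointwise}, fix $t>0$, $y$ and $j$, and let $Q=[y-2^{-j},y+2^{-j}]$. Suppose that $U(t,\cdot)$ attains its minimum $\la_0$ on $Q$ at $y_0$, and its maximum $\la_5=\la_0+5\ell$ at $y_1$, where $\ell>0$. Put $\la_i=\la_0+i\ell$. Thus $H_j(t,y)=5\cdot2^{js}\ell$, and
\begin{equation}\label{ends}
|\{u(\cdot,y_0)>\la_0\}|\le t\le|\{u(\cdot,y_1)\ge\la_5\}|.
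\end{equation}
Call $x$ \emph{slow} if $\osc(u(x,\cdot),Q)<\ell$. If $x$ is not slow, then $g_j(x,\cdot)\gtrsim2^{js}\ell$ on $Q$. Let $S$ be the set of slow $x$ such that $u(x,z)\in[\la_1,\la_4]$ for some $z\in Q$. Define
$$
m=\max\Big\{|S|,\ \sup_{z\in Q}\big(\mu_z(\la_3)-t\big),\ \sup_{z\in Q}\big(t-\mu_z(\la_2)\big)\Big\}.
$$
This number is finite, and it is positive because $\mu_{y_1}(\la_3)>t$.

Let $X$ be the set of $x$ for which $u(x,\cdot)$ takes on $Q$ both a value $\le\la_2$ and a value $>\la_3$. Then $|X|\ge m$. To see this, note that for each $z\in Q$ the set $X$ contains
$$
\{u(\cdot,z)>\la_3\}\setminus\{u(\cdot,y_0)>\la_0\}\qquad\text{and}\qquad\{u(\cdot,y_1)\ge\la_5\}\setminus\{u(\cdot,z)>\la_2\}.
$$
By \eqref{ends}, $|X|$ thus dominates both suprema. The set $X$ also contains $\{u(\cdot,y_1)\ge\la_5\}\setminus\{u(\cdot,y_0)>\la_0\}$. Since $S$ is disjoint from the first of these two sets and contained in the second, \eqref{ends} gives $|X|\ge|S|$.

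Let $P=(t-4m,t+4m)\times Q$ and $\rho=2^{-j-K-1}$. Call $t'>0$ \emph{calm} if $|U(t',z)-U(t',z')|<\ell$ for all $z,z'\in Q$ with $|z-z'|\le\rho$. We distinguish three cases.

\emph{Case 1. One of the intervals $(t+3m,t+4m)$, $(t-4m,t-3m)$ lies in $(0,\infty)$ and contains no calm point.} For each $t'$ in this interval, $H_{j+K}(t',\cdot)\ge2^{(j+K)s}\ell$ on a subinterval of $Q$ of length $\rho$. Hence
$$
\fint_PH_{j+K}^r\gtrsim2^{-K}\big(2^{(j+K)s}\ell\big)^r=\big(2^{\eps K}2^{js}\ell\big)^r,
$$
and \eqref{pointwise} follows.

In the remaining cases we choose a calm $t_+\in(t+3m,t+4m)$. If $t\ge4m$, we also choose a calm $t_-\in(t-4m,t-3m)$. If $t<4m$, all conditions on $t_-$ below are to be omitted.

\emph{Case 2. For some $z\in Q$, either $U(t_+,z)>\la_2$ or $U(t_-,z)\le\la_3$.} Let $z'\in Q$ and $|z-z'|\le\rho$. Under the first alternative, $U(t_+,z')>\la_1$, while $U(t+m,z')\le\la_3$ by the definition of $m$. By \eqref{rank}, $u(x,z')\in[\la_1,\la_4]$ whenever $\al_{z'}(x)\in(t+m,t_+)$. Under the second alternative, $U(t_-,z')<\la_4$ and $\mu_{z'}(\la_2)\ge t-m$, so the same conclusion holds whenever $\al_{z'}(x)\in(t_-,t-m)$.

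In either situation these points $x$ form a set of measure at least $2m$. The slow ones belong to $S$, so the others have measure at least $m$. Integrating over $z'$, we get
$$
\fint_P\tilde g_j^{\,r}\gtrsim2^{-K}(2^{js}\ell)^r,
$$
and \eqref{pointwise} follows.

\emph{Case 3. For all $z\in Q$, $U(t_+,z)\le\la_2$ and $U(t_-,z)>\la_3$.} By \eqref{rank}, $(\al_z(x),z)\in P$ whenever $z\in Q$ and $\la_2<u(x,z)<\la_3$. For each $x\in X$ there is an open interval $J\subset Q$ that $u(x,\cdot)$ maps onto $(\la_2,\la_3)$. Choose $i\ge j-1$ with $2^{-i-1}<|J|\le2^{-i}$. On $J$ we have $g_j(x,\cdot)\ge2^{-\eps(i-j)}2^{is}\ell=2^{\eps j}2^{i/r}\ell$, so
$$
\int_Jg_j(x,z)^r\,dz\ge2^{-j-1}(2^{js}\ell)^r.
$$
As $|X|\ge m$, it follows that $\fint_P\tilde g_j^{\,r}\gtrsim(2^{js}\ell)^r$. This proves \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Sufficiency.} We may assume that $u\ge0$. If $0\le\chi\le1$ is a smooth cutoff function, then $G_p(\chi(\eps\,\cdot)u)\le G_pu+C\eps^su$, and mollification does not increase $|\cdot|_{p,q}$. The map $u\mapsto u^\#$ is continuous in $L^q$, and $|\cdot|_{p,q}$ is lower semicontinuous in $L^q$ by Fatou's lemma. It therefore suffices to prove \eqref{steiner} for $0\le u\in C_c^1(\R^d)$. Then $u^\#$ is Lipschitz with compact support.

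Apply the Fubini property to $u^\#$. The terms corresponding to the variables $y_i$ are $\lesssim|u|_{p,q}^q$ by Lemma \ref{small} or Lemma \ref{large}, used with the other $y$-variables frozen. The terms corresponding to the variables $x_i$ add up to
$$
\approx\int|u(\cdot,y)^*|_{p,q}^q\,dy\lesssim\int|u(\cdot,y)|_{p,q}^q\,dy\lesssim|u|_{p,q}^q,
$$
by Theorem \ref{thm1} in $\R^k$. This proves \eqref{steiner}.

\emph{Necessity.} Let $p>q$ and $sq\le1$. We prove the last assertion of the theorem. Decreasing $p$ only strengthens it, so we may assume that $p<\infty$, and that $sp<1$ if $sq<1$.

Let $N\ge4$ be an integer and $\eta=1/(4N)$. Let $\phi$ be the continuous $1$-periodic function that equals $0$ on $[0,\frac12-\eta]$, equals $1$ on $[\frac12,1-\eta]$, and is affine on the two remaining intervals. For a large multiple $b$ of $4N$ with $b^s\ge4$, put
$$
v(z)=\sum_{j=0}^{N-1}b^{-js}\phi(b^jz).
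$$
For $h>0$ we have
$$
h^{-s}\|\phi(\cdot+h)-\phi\|_{L^p(0,1)}\lesssim\omega(h):=h^{-s}\min\{h\eta^{1/p-1},\,h^{1/p},\,1\},
$$
and $\int_0^\infty\omega^p\,\frac{dh}h\lesssim\max\{1,N^{sp-1}\}$, because $sp\ne1$. By Minkowski's inequality,
$$
\int_0^1(D_pv)^p\,dz\lesssim\int_0^\infty\Big(\sum_{j=0}^{N-1}\omega(b^jh)\Big)^p\frac{dh}h.
$$
As $b\to\infty$, the $N$ summands move apart on the logarithmic scale, and the last integral tends to $N\int_0^\infty\omega^p\,\frac{dh}h$. We fix $b$ so large that it is at most twice this limit. H\"older's inequality then gives
\begin{equation}\label{upper}
\int_0^1(G_pv)^q\,dz\lesssim\begin{cases}N^{q/p}&\text{if }sq<1,\\ N&\text{if }sq=1.\end{cases}
\end{equation}

Next we choose the motionless particles. For a word $\sigma=(\sigma_0,\dots,\sigma_{j-1})\in\{0,1\}^j$ with $0\le j<N$, let
$$
J_\sigma=(c_\sigma,c'_\sigma)=\sum_{i<j}\sigma_ib^{-is}+b^{-js}\left(\tfrac13,\tfrac23\right).
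$$
Since $\sum_{i>j}b^{-is}\le\frac13b^{-js}$, these intervals are pairwise disjoint. Fix $\varphi\in C_c^1(\R^k)$, independent of $N$, with $0\le\varphi\le1$ and $|\{\varphi=1\}|\ge2$. Choose a Lipschitz function $\psi\ge0$ on $\R^k$, with compact support disjoint from that of $\varphi$, such that $|\{\psi\in J_\sigma\}|=1$ for every $\sigma$. A translate of a radial piecewise linear function will do.

Let $V(\cdot,z)$ be the nonincreasing rearrangement on $(0,\infty)$ of $\psi+v(z)\varphi$. Put $t_\sigma=|\{\psi>c_\sigma\}|$ and $R_\sigma=(t_\sigma,t_\sigma+1)$. The intervals $R_\sigma$ are disjoint, and for $t\in R_\sigma$,
\begin{equation}\label{switch}
v(z)\le c_\sigma\ \Rightarrow\ V(t,z)\le c_\sigma,\qquad v(z)\ge c'_\sigma\ \Rightarrow\ V(t,z)\ge c'_\sigma.
\end{equation}
Indeed, in the first case $|\{\psi+v(z)\varphi>c_\sigma\}|=t_\sigma$, and in the second $|\{\psi+v(z)\varphi\ge c'_\sigma\}|\ge(t_\sigma-1)+2$.

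Call an interval $I=b^{-j}[n,n+1]\subset[0,1]$, with $n\in\Z$ and $0\le j<N$, \emph{flat} if for every $i<j$ the function $\phi(b^i\,\cdot)$ has a constant value $\sigma_i\in\{0,1\}$ on $I$. Since $4N$ divides $b$, the flat intervals of a given generation $j$ have total length at least $1-2\eta j\ge\frac12$.

Let $I$ be flat with word $\sigma$, let $t\in R_\sigma$, and write $z=b^{-j}(n+\frac12+\tau)$ with $\eta\le\tau\le\frac18$. Then $v(z)\ge c'_\sigma$, while $v\le c_\sigma$ on $b^{-j}[n+\frac12-2\tau,\,n+\frac12-\tau]$. By \eqref{switch}, $V(t,z)-V(t,\cdot)\ge\frac13b^{-js}$ on the latter interval. Taking a ball of radius $\approx\tau b^{-j}$, we get $G_\infty(V(t,\cdot))(z)\gtrsim\tau^{-s}$. The rectangles $R_\sigma\times I$ do not overlap, so
\begin{equation}\label{lower}
\int_0^\infty\int_0^1G_\infty(V(t,\cdot))^q\,dz\,dt\gtrsim N\int_\eta^{1/8}\tau^{-sq}\,d\tau\gtrsim\begin{cases}N&\text{if }sq<1,\\ N\log N&\text{if }sq=1.\end{cases}
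\end{equation}
This bound uses only the values of $V(t,\cdot)$ on $[0,1]$.

Finally, fix $\chi\in C_c^1(\R^{d-k})$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]^{d-k}$. For $L$ a large power of $2$, let
$$
u_L(x,y)=\chi(y)\big(\psi(x)+v(Ly_1)\varphi(x)\big).
$$
The nonincreasing rearrangement of $u_L(\cdot,y)$ is $\chi(y)V(\cdot,Ly_1)$. By the Fubini property and periodicity, $|u_L^\#|_{\infty,q}^q$ is $\gtrsim L^{sq}$ times the right-hand side of \eqref{lower}.

For $u_L$ itself, the $L^q$ norm and the Fubini terms in all directions other than $y_1$ are bounded uniformly in $L$. In the direction $y_1$ we use
$$
G_p(\chi\,v(L\,\cdot))\le L^s\chi\,(G_pv)(L\,\cdot)+\|v\|_\infty G_p\chi.
$$
Hence
$$
\big(\|u_L\|_q+|u_L|_{p,q}\big)^q\lesssim L^{sq}\int_0^1(G_pv)^q\,dz+C(N).
$$
Let $L\to\infty$ and then $N\to\infty$. Since $q/p<1$, a comparison of \eqref{upper} with \eqref{lower} completes the proof.
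\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\theta=q/p\in(0,1)$ and $K(x)=|x|^{-d-sp}$.

(1) For sets $F\subset G$ of finite measure put $\mathcal L(F,G)=\int_F\int_{\R^d\setminus G}K(x-y)\,dy\,dx$. Write $K$ as a superposition of indicators of centred balls. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} then gives
\begin{equation}\label{riesz}
\mathcal L(F,G)\ge\mathcal L(F^*,G^*).
\end{equation}
The assumptions imply $[\ind_{B_1}]_{p,q}<\infty$, so we may suppose that $[\ind_E]_{p,q}<\infty$. Let $a_E=(D_p\ind_E)^p$. For $\tau>0$,
$$
\int\min\{a_E,\tau\}\,dx=\min_{F\subset E\subset G}\big(\mathcal L(F,E)+\mathcal L(E,G)+\tau|G\setminus F|\big).
$$
The minimum is attained when $G\setminus F=\{a_E>\tau\}$, which has finite measure. By \eqref{riesz}, $\int\min\{a_E,\tau\}\ge\int\min\{a_{E^*},\tau\}$. Since
$$
a^\theta=\theta(1-\theta)\int_0^\infty\min\{a,\tau\}\,\tau^{\theta-2}\,d\tau,
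$$
we obtain $[\ind_E]_{p,q}\ge[\ind_{E^*}]_{p,q}$. The stated inequality follows by scaling.

If equality holds, then $\mathcal L(E,G)=\mathcal L(E^*,G^*)<\infty$ for some $G\supset E$ of finite measure. Both $K_1(x)=(1+|x|)^{-d-sp}$ and $K-K_1$ are radially decreasing, so equality also holds for the integrable kernel $K_1$. By the strict rearrangement inequality \cite[Theorem 3.9]{LL}, $E$ is a ball.

(2) Let $v\in C_c^1(\R^d)$ and $\varphi\in C_c^1(B_1)$ be radial and nonincreasing, with $v=1$ on $B_1$ and $\varphi\not\equiv0$. For $z\in B_1$ and small $\eps>0$ put
$$
u_{z,\eps}(x)=v(x)+\eps^s\varphi\left(\frac{x-z}{\eps}\right),\qquad\text{so that}\qquad u_{z,\eps}^*=u_{0,\eps}.
$$
Let $a=(D_pv)^p$ and $\Phi=(D_p\varphi)^p\in L^1(\R^d)$. The function $a$ is continuous and comparable to $(1+|x|)^{-d-sp}$, so $a^\theta\in L^1(\R^d)$ by \eqref{range}. Splitting the inner integral into $B_1$ and its complement, we find that, for fixed $z$,
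$$
D_pu_{z,\eps}(x)^p=\begin{cases}a(x)+\Phi\left(\frac{x-z}\eps\right)+O(\eps^s)\ind_{B(z,\eps)}(x),&x\in B_1,\\ a(x)\big(1+O(\eps^{d+s})\big),&x\notin B_1.\end{cases}
$$
By dominated convergence,
$$
\lim_{\eps\to0}\eps^{-d}\big([u_{z,\eps}]_{p,q}^q-[v]_{p,q}^q\big)=\Psi(a(z)),\qquad\Psi(\tau)=\int_{\R^d}\big((\tau+\Phi(\xi))^\theta-\tau^\theta\big)\,d\xi.
$$
Since $\theta<1$, the function $\Psi$ is strictly decreasing. In $B_1$, the function
$$
a(z)=\int_{\R^d\setminus B_1}(1-v(y))^pK(z-y)\,dy
$$
is radial and strictly subharmonic, so $a(z)>a(0)$ for $z\ne0$. Hence $[u_{z,\eps}]_{p,q}<[u_{0,\eps}]_{p,q}$ for $z\neq0$ and small $\eps$.
\end{proof}

\end{document}
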